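\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks}

\newcommand{\moniker}[1]{{\em (#1)}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\eps{\epsilon}
\def\calB{\mathcal{B}}
\def\calE{\mathcal{E}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[ARW is not hyperuniform in its slow phase]{Activated Random Walk is not hyperuniform in its slow phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Activated Random Walk (ARW) on the torus $\Z_L^d$, at density less than one, ends in a random configuration of sleeping particles. We prove that whenever stabilization is exponentially slow, this configuration is not hyperuniform: for every box of at most half the total volume, the number of particles in the box has variance at least a constant times its volume. This holds in every dimension, for every sleep rate, and from every active initial state. It gives a negative answer, throughout the slow phase, to the question of Levine and Silvestri on hyperuniformity of the ARW wake chain. In dimension one it covers every density between the critical density and one. The proof finds a random set of positive density on which the sleeping particles are uniformly shuffled.
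\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Hyperuniformity}

When particles are scattered independently, the number that land in a box has variance proportional to the volume of the box. A random configuration is called \textbf{hyperuniform} if this variance is of smaller order. Under standard assumptions a gas in equilibrium with short-range interactions is not hyperuniform \cite{Gin}. Out of equilibrium, Hexner and Levine \cite{HL} found numerically that local rules can produce hyperuniformity at the critical point of an absorbing-state phase transition. A rigorous example is the facilitated exclusion process on $\Z$, whose absorbing states can be described explicitly \cite{GLS}.

Activated Random Walk (ARW) is a basic model with such a transition. It has a critical density $\zeta_c=\zeta_c(\lambda,d)$, where $\lambda$ is the sleep rate: an ergodic configuration of active particles on $\Z^d$ stabilizes if its density is below $\zeta_c$, and stays active if its density is above $\zeta_c$ \cite{RS,RSZ}. On a finite torus every configuration of density less than one stabilizes, but at high density this takes a time exponential in the volume. This \textbf{slow phase} exists in all dimensions and for all sleep rates \cite{BGHR,FG,AFG}. It is expected to begin exactly at $\zeta_c$, as Hoffman, Johnson, and Junge \cite{HJJ1} proved for $d=1$.

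Much less is known about the state in which the particles finally come to rest. Levine and Silvestri \cite[\S 8]{LS} report experiments suggesting that three Markov chains built from ARW, the wired, free and wake chains, have hyperuniform states. They formulate conjectures for the first two and a question for the third. For the wired chain on the complete graph, hyperuniformity was proved by Junge, Kaufman, and Meisel \cite{JKM}. For the wired chain on an interval, Johnson, Junge, and Meisel \cite{JJM} proved that the density is close to $\zeta_c$ down to logarithmic scales. We know of no earlier bound that decides hyperuniformity for the wake chain, at any density.

We show that in the slow phase the answer is no. If $A$ is the set of sites where the particles fall asleep, then
\[ \Var |A\cap B| \geq c\,|B| \]
for all boxes $B$, from a single site up to half of the torus (Theorem~\ref{t.var}). The bound is uniform in the initial state, so it passes to the stationary state of the wake chain (Corollary~\ref{c.wake}). We do not treat densities $\zeta\leq\zeta_c$, and for $d\geq2$ we do not prove that the slow phase extends all the way down to $\zeta_c$.

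\subsection{The wake chain and the slow phase}

Fix $d\geq1$ and $0<\lambda<\infty$. Let $\T=\Z_L^d$, and write
\[ N=L^d, \qquad q=\frac{\lambda}{1+\lambda}. \]
Each \textbf{active} particle performs simple random walk on $\T$ at rate $1$, and falls asleep at rate $\lambda$ when it is alone. A \textbf{sleeping} particle stays in place until another particle arrives and wakes it. Starting from $k\leq N$ active particles, all are eventually asleep. We call the set of $k$ sites they occupy the \textbf{final set}.

One step of the \textbf{wake chain} wakes every particle and runs ARW until all are asleep again. One step of the \textbf{free chain} adds an active particle at a uniform site and does the same.

Call $\zeta\in(0,1)$ \textbf{slow} if there is $c>0$ such that, for all large $L$, some configuration of at most $\zeta N$ active particles has probability at most $e^{-cN}$ of stabilizing within $e^{cN}$ jumps. A \textbf{box} in $\T$ is a product of $d$ cyclic intervals.

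\subsection{Plan of the paper}

The main results are stated in Section~\ref{s.main}. The variance bound is deduced from a description of the final set: there is a random set $F$ of \textbf{free sites} such that, given everything outside $F$, the particles inside $F$ are arranged uniformly (Theorem~\ref{t.free}).

To define $F$, we delete a sparse random set of particles and stabilize again with the same instructions. Roughly, a candidate for deletion is free if the deletions do not change the number of jumps out of it. The uniformity is then an exact symmetry, once the initial state has been suitably randomized.

The real work, done in Section~\ref{s.bounds}, is to show that $F$ is large. Putting the deleted particles back cannot wake nearly everyone, because the system would then need a second exponentially unlikely event in order to stop. We show that many of the particles that stay asleep lie near a vacant site, and that each of these can be turned into a free site by a local change of instructions. Section~\ref{s.conj} contains two conjectures.

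\subsection{Instructions; Least action; Restarting}\label{s.instr}

We use the site-wise construction \cite{DF,RS}, counting only jumps. Each site $v$ carries \textbf{arrows} $\xi_v(1),\xi_v(2),\ldots$, which are uniform neighbors of $v$, and \textbf{marks} $\theta_v(0),\theta_v(1),\ldots$, which are Bernoulli$(q)$. All are independent. The $i$th jump from $v$ goes to $\xi_v(i)$. After $i$ jumps from $v$, a lone particle at $v$ falls asleep if and only if $\theta_v(i)=1$.

Let $o$ be the origin and $V=\T\setminus\{o\}$. A \textbf{configuration} is a map $\eta:\T\to\Z$ that is nonnegative on $V$. We allow $\eta(o)<0$ as a bookkeeping device, and write $|\eta|=\sum_v\eta(v)$. An \textbf{odometer} is a map $u:\T\to\N=\{0,1,\ldots\}$. It transforms $\eta$ into
\[ \eta^u(v)=\eta(v)-u(v)+\sum_{y}\#\{1\leq i\leq u(y):\xi_y(i)=v\}. \]
We say that $u$ is \textbf{stable at $v$} for $\eta$ if $\eta^u(v)\leq\theta_v(u(v))$. To \textbf{fire} $v$ is to increase $u(v)$ by one, and this is \textbf{legal} if $u$ is not stable at $v$. Directly from the definition,
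\begin{equation}\label{eq:mono}
\parbox{0.82\textwidth}{if $u\leq u'$, $u(v)=u'(v)$ and $\eta(v)\leq\eta'(v)$, and $u'$ is stable at $v$ for $\eta'$, then $u$ is stable at $v$ for $\eta$.}
\end{equation}
So legal firings in a set $\Lambda$, starting from $u_0$, can never overtake an odometer $u'\geq u_0$ that is stable on $\Lambda$. When they terminate, they do so at the least such odometer. This is the \textbf{least action principle}; see \cite{RS,HJJ1}.

Write $u[\eta]$ for the least odometer that is stable on $\T$. It is increasing in $\eta$. If $\eta\geq0$, then $\eta^{u[\eta]}$ is the indicator of the final set of ARW started from the active configuration $\eta$.

While firing, we reveal an arrow only when it is used, and the current mark $\theta_v(u(v))$ only when it is needed to decide the fate of a lone particle. At any stopping time, the unrevealed instructions are \textbf{fresh}: they are independent of the past and have their original law. In particular, we can \textbf{restart} from $u=u[\eta]$. Given the past and $s=\eta^u$, the shifted instructions $\xi_v(u(v)+\cdot)$, $\theta_v(u(v)+\cdot)$ are fresh, except that the mark of index $0$ equals $1$ wherever $s(v)=1$. We describe this situation by saying that \textbf{$s$ is asleep}.

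We will often add particles one at a time and let each walk until it reaches a vacant site or leaves a given region. This is internal DLA (\textbf{IDLA}). Its firings are legal and reveal no marks. A sleeping particle met by a walker is woken, so afterwards every visited site has a fresh current mark.

\subsection{Coupling the torus and the wired chain}

Let $u^i$ be the least odometer with $u^i(o)=i$ that is stable on $V$, and let $\sigma_i\in\{0,1\}^V$ be the restriction of $\eta^{u^i}$ to $V$. To pass from $\sigma_{i-1}$ to $\sigma_i$, we add a particle at the uniform neighbor $\xi_o(i)$ of $o$ and stabilize with a sink at $o$. So $(\sigma_i)$ is the \textbf{wired chain} on $V$. Put
\[ X_i=(\sigma_i,\theta_o(i))\in\{0,1\}^{\T}. \]
If $|\eta|=k$, then $\eta^{u^i}(o)=k-|\sigma_i|$. By \eqref{eq:mono},
\begin{equation}\label{eq:coupling}
u[\eta]=u^\tau, \qquad\text{where } \tau=\min\{i\geq0:|X_i|\geq k\}.
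\end{equation}
Thus stabilization on the torus is a hitting problem for the wired chain.

Let $\pi$ be the law of $X_0$ when $\eta=1$ on $V$, and set
\[ a_k=\pi\{x:|x|\geq k\},\qquad M=N^5,\qquad \gamma=e^{-N^2}. \]
Note that $a_k\geq q^N$ for $k\leq N$. Parts (a) and (b) of the next lemma come from the exact sampling and strong stationary time theorems of Levine and Liang \cite{LL}. For the monotonicity in (c), see also \cite{F}.

\begin{lemma}\moniker{The wired chain}\label{l.wired}
For large $L$ the following hold.
\begin{enumerate}[\rm(a)]
\item If $\eta\geq1$ on $V$, then $(X_i)$ is a stationary Markov chain with marginal $\pi$.
\item For every $\eta$, $i$ and $x$, we have $\PP(X_{i+M}=x\mid X_0,\ldots,X_i)\geq(1-\gamma)\pi(x)$.
\item For every $\eta$, $i$ and $k$, we have $\PP(|X_i|\geq k)\leq a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let all surplus particles, including the $i$ particles sent from $o$, walk to $o$. This is legal and leaves $1_V$ with fresh instructions. So each $X_i$ has law $\pi$.

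(b) Perform IDLA in $V$ with the next $M$ particles. If every site of $V$ is visited, we again have $1_V$ with fresh instructions. An excursion from $o$ hits a given site with probability at least $1/(2dN)$, since effective resistances are at most $N$. So while some site is unvisited, each walker visits a new site with at least this probability. The chance of failure is at most $N(1-\frac1{2dN})^{N^4}\leq\gamma$.

(c) Start from $\eta+1_V$ and force the added particles to walk to $o$, whether or not this is legal. Then fire $o$ exactly $i$ times and stabilize $V$. The result has the law of $\sigma_i$. The odometer used is at least the odometer $u^i$ of $\eta+1_V$, so it leaves no more particles in $V$. Now apply (a).
\end{proof}

By (b), $\tau$ is almost surely finite when $k\leq N$. By (c), for every configuration with $|\eta|=k$,
\begin{equation}\label{eq:early}
\PP(\tau\leq n)\leq(n+1)a_k .
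\end{equation}

\begin{lemma}\moniker{Slow densities are rare for the wired chain}\label{l.rare}
If $\zeta$ is slow, there is $c>0$ such that $a_k\leq e^{-cN}$ for all large $L$ and all $k\geq\zeta N$. Conversely, if $a_{\lfloor\zeta N\rfloor}$ is exponentially small in $N$, then $\zeta$ is slow.
\end{lemma}

\begin{proof}
The converse follows from \eqref{eq:early}. For the first claim, take $\eta$ as in the definition of slow. By Lemma~\ref{l.wired}(b), $\PP(\tau\leq M)\geq a_k/2$, and on this event $u[\eta]\leq u^M$. We bound $u^M$ by firing $o$ exactly $M$ times and forcing every particle to walk to $o$. There are at most $N+M$ walks. The mean hitting time of $o$ is at most $N^3$ from any start, so each walk is longer than $3N^5$ with probability at most $3^{-N^2}$. Hence $\eta$ stabilizes within $N^{11}$ jumps with probability at least $a_k/2-\gamma$. This probability is exponentially small by assumption.
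\end{proof}

\section{Main Results}\label{s.main}

Fix a slow density $\zeta_0$ and a number $\zeta_1\in[\zeta_0,1)$. Unless stated otherwise, $L$ is large and
\[ \zeta_0N\leq k\leq\zeta_1N. \]
Positive constants $c,C$ depend only on $d,\lambda,\zeta_0,\zeta_1$ and may change from line to line.

\begin{theorem}\moniker{Fluctuations of volume order}\label{t.var}
There is $c>0$ such that, for all large $L$, the final set $A$ of any configuration of $k$ active particles satisfies
\[ \Var|A\cap B|\geq c\,|B| \qquad\text{for every box $B$ with } |B|\leq N/2. \]
\end{theorem}

\begin{corollary}\moniker{The wake chain is not hyperuniform}\label{c.wake}
The same bound holds for the wake chain with $k$ particles, both in stationarity and at every time $t\geq1$. It also holds at time $k$ for the free chain started from the empty configuration.
\end{corollary}

\begin{proof}
Each of these laws is a mixture of laws of final sets; for the free chain, add all $k$ particles at once. The variance of a mixture is at least the average of the variances.
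\end{proof}

The next statement records the range of densities covered. It is essentially known \cite{AFG,HJJ1}, and we check it for our definition in Section~\ref{s.slow}.

\begin{prop}\moniker{Slow densities}\label{p.slow}
For every $d$ and $\lambda$, all $\zeta$ sufficiently close to $1$ are slow. For $d=1$, every $\zeta\in(\zeta_c,1)$ is slow.
\end{prop}

Theorem~\ref{t.var} will follow from a structural result.

\begin{theorem}\moniker{Free sites}\label{t.free}
There is $c>0$ such that, for all large $L$ and each $k$, there is a pair $(A,F)$ of random subsets of $\T$, with $|A|=k$, having the following properties.
\begin{enumerate}[\rm(i)]
\item The law of the final set of any configuration of $k$ active particles is within total variation distance $e^{-cN}$ of the law of $A$.
\item Given $F$ and $A\setminus F$, the set $A\cap F$ is uniform among the subsets of $F$ of size $k-|A\setminus F|$.
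\item With probability at least $c$, both $|F\cap A|\geq cN$ and $|F\setminus A|\geq cN$.
\end{enumerate}
\end{theorem}

\subsection{A window of polynomial length}

By Lemma~\ref{l.wired}(a), we may randomize the initial state as widely as we like without changing the law of $(X_i)$. Let $R$ be a large integer. Under $\PP_k$, let the values $\eta(v)$, $v\in V$, be independent and uniform on $\{2,\ldots,R+1\}$, independent of the instructions, and choose $\eta(o)$ so that $|\eta|=k$. We will send $R\to\infty$ with $L$ fixed, and write $o_R(1)$ for terms that vanish in this limit. The purpose of the randomization is that for each fixed $h\in\{-1,0,1\}^\T$ with $\sum_v h(v)=j$,
\begin{equation}\label{eq:shift}
\big\|\PP_k(\eta+h\in\cdot\,)-\PP_{k+j}(\eta\in\cdot\,)\big\|_{TV}\leq N/R.
\end{equation}

Define
\[ \calH=\{M<\tau\leq2M\},\qquad b_k=\PP_k(\tau\leq2M). \]
These make sense for all $k\leq N$. The numbers $b_k$ are nonincreasing in $k$, and $a_k\leq b_k\leq3Ma_k$. On $\calH$ we have $|\sigma_\tau|\leq|\sigma_{\tau-1}|+1\leq k$, so $\eta^{u[\eta]}$ is the indicator of a set $A$ of size $k$. Let $\nu_k$ be the law of $A$ given $\calH$. None of $\nu_k$, $b_k$, $\PP_k(\calH)$ depends on $R$. For $k\geq\zeta_0N$, Lemmas~\ref{l.wired}(b) and~\ref{l.rare} give
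\begin{equation}\label{eq:window}
\PP_k(\calH)\geq\PP_k(\tau>M)(1-\gamma)a_k\geq\frac{a_k}2\geq\frac{b_k}{6M}.
\end{equation}

That slow stabilization erases the initial state was observed in \cite[\S7]{LS}. We need to identify the resulting law, which we do by a standard argument for hitting times of rare sets.

\begin{lemma}\moniker{Reduction to the window}\label{l.window}
The law of the final set of any configuration of $k$ active particles is within total variation distance $e^{-cN}$ of $\nu_k$.
\end{lemma}

\begin{proof}
Write $p=\PP_k(\calH)$, and call $i$ a \emph{hit} if $|X_i|\geq k$. For a family $E$ of $k$-element sets, let $\calG_n(E)$ be the event that the first hit at or after time $(n+1)M$ lies in $((n+2)M,(n+3)M]$ and produces a set in $E$. By Lemma~\ref{l.wired}(b), its conditional probability given $X_0,\ldots,X_{nM}$ is within $\gamma$ of $p\nu_k(E)$. With $S=\sum_{n\geq0}\PP(\tau>nM)$, we get from \eqref{eq:early}
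\[ \PP(\text{final set}\in E)\leq3Ma_k+S\,(p\nu_k(E)+\gamma). \]
To bound $S$, take $E$ to be the family of all sets. Then $\calG_n(E)\cap\{\tau>(n+1)M\}$ is the event $\{(n+2)M<\tau\leq(n+3)M\}$, and its probability is at least
\[ \PP(\tau>nM)(p-\gamma)-\PP\big(nM<\tau\leq(n+1)M\big)(Ma_k+\gamma). \]
Summing over $n$ gives $S(p-\gamma)\leq1+Ma_k+\gamma$. Since $a_k$ is exponentially small and $p\geq q^N/2$, it follows that $\PP(\text{final set}\in E)\leq\nu_k(E)+e^{-cN}$ for every $E$.
\end{proof}

\begin{lemma}\moniker{Cost of one more particle}\label{l.insert}
For every $0\leq k<N$,
\[ b_k\leq\Big(1+\frac{N}{q(N-k)}\Big)\,b_{k+1}. \]
\end{lemma}

\begin{proof}
The difference $b_k-b_{k+1}$ is the probability that $\max_{i\leq2M}|X_i|=k$. So under $\PP_k$, with $u=u[\eta]$, the event $\{u(o)\leq2M,\ \eta^u(o)\geq0\}$ has probability at least $b_k-b_{k+1}$. On this event $\eta^u$ has $N-k$ vacant sites, whose current marks are fresh. Add to $\eta$ one particle at an independent uniform site. With conditional probability $q(N-k)/N$, that site is vacant with mark $1$, and $u$ remains stable. By Lemma~\ref{l.wired}(a), this shows that $b_{k+1}\geq\frac{q(N-k)}N(b_k-b_{k+1})$.
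\end{proof}

\subsection{Free sites}

Let $\delta>0$ be a small constant, to be chosen in Section~\ref{s.bounds}. Let $D$ contain each site of $\T$ independently with probability $\delta$, independently of everything else. On $\calH$, define
\[ u=u[\eta],\qquad J=A\cap D,\qquad u^-=u[\eta-1_J], \]
so that $u^-\leq u$. The set of \textbf{free sites} is
\[ F=\{v\in D:\ u^-(v)=u(v),\ \theta_v(u(v))=1\}. \]

\begin{lemma}\moniker{Switching}\label{l.switch}
Suppose that $\calH$ occurs and that $A'$ agrees with $A$ outside $F$. Replacing $\eta$ by $\eta'=\eta+1_{A'}-1_A$ leaves $u$, $u^-$ and $F$ unchanged, and replaces $A$ by $A'$.
\end{lemma}

\begin{proof}
We have $(\eta')^u=1_{A'}$. The current marks on $F$ equal $1$, so $u$ is stable for $\eta'$. Also $\eta'-1_{A'\cap D}=\eta-1_J$. Hence $u'=u[\eta']$ satisfies $u^-\leq u'\leq u$, and in particular $u'=u$ on $F$. By \eqref{eq:mono}, $u'$ is stable on $F$ for $\eta$. It is stable off $F$ for $\eta$ because $\eta=\eta'$ there. Therefore $u'\geq u$, so $u'=u$. The remaining claims follow.
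\end{proof}

Choose a sequence $R\to\infty$ along which the limits
\[ \mu(a,f)=\lim \PP_{|a|}(\calH,\ A=a,\ F=f) \]
exist for all $a,f\subset\T$. Lemma~\ref{l.switch} and \eqref{eq:shift} give the exact symmetry
\begin{equation}\label{eq:symmetry}
\mu(a,f)=\mu(a',f)\qquad\text{whenever } a\setminus f=a'\setminus f,
\end{equation}
even when $|a|\neq|a'|$. It is useful only if $F$ is large, which is the subject of Section~\ref{s.bounds}. There we prove the following.

\begin{prop}\moniker{Many free sites}\label{p.many}
There are $\delta,c_1>0$ such that, for all large $L$,
\[ \liminf_{R\to\infty}\ \EE_k\big[\,|F\setminus A|\ \big|\ \calH\,\big]\geq2c_1N. \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t.free}]
Give $(A,F)$ the law $\mu(a,f)/\PP_k(\calH)$ on pairs with $|a|=k$. Then (i) is Lemma~\ref{l.window}, and (ii) follows from \eqref{eq:symmetry}. By Proposition~\ref{p.many}, $|F\setminus A|\geq c_1N$ with probability at least $c_1$.

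Let $j=\lfloor c_1N/8\rfloor$. Call $(a,f)$ \emph{lopsided} if $|a|=k$, $|f\setminus a|\geq c_1N$ and $|f\cap a|\leq j$. For such a pair there are at least $8^j$ ways to form $a'$ by adding $j$ sites of $f\setminus a$ to $a$. Each pair $(a',f)$ arises in at most $\binom{2j}{j}\leq4^j$ ways. By \eqref{eq:symmetry} and \eqref{eq:window},
\[ \sum_{(a,f)\text{ lopsided}}\mu(a,f)\leq2^{-j}b_{k+j}\leq 2^{-j}b_k\leq6M2^{-j}\,\PP_k(\calH). \]
So lopsided pairs have vanishing probability, which proves (iii).
\end{proof}

\subsection{Lower bounds on the variance}

\begin{proof}[Proof of Theorem~\ref{t.var}]
Take $(A,F)$ from Theorem~\ref{t.free}, with constant $c_2<1$. Let $\widetilde A$ be a translate of $A$ by an independent uniform element of $\T$. Apply (i) to all translates of the initial configuration: the law of $\widetilde A$ is within $e^{-c_2N}$ of the law of the final set. The two variances therefore differ by $O(N^2e^{-c_2N})$, and it suffices to treat $\widetilde A$.

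For a character $\chi$ of $\T$ and a set $Y$, write $\chi(Y)=\sum_{v\in Y}\chi(v)$. By translation invariance,
\begin{equation}\label{eq:fourier}
\Var|\widetilde A\cap B|=\sum_{\chi\neq1}\frac{|\chi(B)|^2}{N}\cdot\frac{\EE|\chi(A)|^2}{N}.
\end{equation}
By (ii) and the variance formula for sampling without replacement, on the event in (iii) we have
\[ \Var\big(\chi(A)\mid F,A\setminus F\big)=\frac{|F\cap A|\,|F\setminus A|}{|F|-1}\Big(1-\frac{|\chi(F)|^2}{|F|^2}\Big). \]
Suppose that $\chi$ has order $t\geq t_0:=2/c_2$. Its values are equidistributed on the $t$th roots of unity. So any arc of length $\pi c_2$ contains $\chi(v)$ for at most $(c_2/2+1/t)N\leq|F|/2$ sites $v$. Centering the arc at the argument of $\chi(F)$ gives $|\chi(F)|/|F|\leq\frac12(1+\cos\frac{\pi c_2}{2})$. Hence
\begin{equation}\label{eq:structure}
\EE|\chi(A)|^2\geq cN\qquad\text{for every $\chi$ of order at least } t_0.
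\end{equation}

At most $t_0^{d+1}$ nontrivial characters have smaller order. Each is nontrivial in some coordinate, and its sum over any interval in that coordinate has modulus at most $t_0$. So for these characters $|\chi(B)|^2/N\leq t_0|B|/L$. On the other hand, by Parseval,
\[ \sum_{\chi\neq1}\frac{|\chi(B)|^2}N=|B|\Big(1-\frac{|B|}N\Big)\geq\frac{|B|}2. \]
For large $L$, the characters in \eqref{eq:structure} contribute at least $|B|/4$ to this sum. Now apply \eqref{eq:fourier}.
\end{proof}

\section{Bounds for the number of free sites}\label{s.bounds}

In this section we prove Propositions~\ref{p.many} and~\ref{p.slow}. Throughout, $\delta\leq\zeta_0/2$, and $L$ is large depending on $\delta$. Constants do not depend on $\delta$ until Section~\ref{s.surgery}.

\subsection{Putting the particles back}

On $\calH$, let
\[ s=(\eta-1_J)^{u^-},\qquad w=u-u^-. \]
For the instructions shifted by $u^-$, the odometer $w$ is the least stable odometer for $s+1_J$, and $(s+1_J)^w=1_A$.

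We compare this with a simpler experiment. For a fixed configuration $s\leq1$, let $\PP^s$ be the law under which $s$ is asleep and $J$ contains each site independently with probability $\delta$, independently of the instructions. Put $w=u[s+1_J]$. Events involving $w$ are understood to require that it exists.

\begin{lemma}\moniker{Comparison}\label{l.compare}
There is a constant $C_1$ such that, for every event $\calE$ determined by $s$, $J$ and the shifted instructions,
\[ \PP_k\big(\calE,\ |J|\leq2\delta N\ \big|\ \calH\big)\leq e^{C_1\delta N}\sup_s\PP^s(\calE)+o_R(1). \]
\end{lemma}

\begin{proof}
Fix $I\subset\T$. The event $\calH\cap\calE\cap\{J=I\}$ implies three things: $I\subset D$; the odometer $u[\eta-1_I]$ is at most $2M$ at $o$; and $\calE$ holds for the data obtained from $\eta-1_I$ and $I$. The first has probability $\delta^{|I|}$ and is independent of the other two. By \eqref{eq:shift} and restarting,
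\[ \PP_k(\calH,\calE,J=I)\leq\delta^{|I|}\,\EE_{k-|I|}\big[1_{\{\tau\leq2M\}}\,\PP^{s'}(\calE\mid J=I)\big]+o_R(1), \]
where $s'=\eta^{u[\eta]}$. Now $\delta^{|I|}\leq e^{2\delta N}\PP^{s'}(J=I)$. Summing over all $I$ of size $j$, and then over $j$, gives
\[ \PP_k(\calH,\calE,|J|\leq2\delta N)\leq e^{2\delta N}\sum_{0\leq j\leq2\delta N}b_{k-j}\ \sup_s\PP^s(\calE)+o_R(1). \]
By Lemma~\ref{l.insert} and \eqref{eq:window}, $b_{k-j}\leq6MC_0^j\,\PP_k(\calH)$ with $C_0=1+\frac1{q(1-\zeta_1)}$. Take $C_1=2\log C_0+3$.
\end{proof}

Let
\[ U=\{v:\ s(v)=1,\ w(v)=0\} \]
be the set of \textbf{undisturbed} particles. A site of $U$ keeps its particle and can hold no other. So on $\calH$ we have $U\subset A\setminus J$, and hence $U\cap D=\emptyset$. The next lemma is a quantitative form of the fact that particles which will be woken anyway can be woken in advance \cite[Corollary~3.2]{HJJ2}.

\begin{lemma}\moniker{Many particles are undisturbed}\label{l.undisturbed}
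There is a constant $\eps>0$ such that, for all $s$,
\[ \PP^s\big(|s|+|J|=k,\ w(o)\leq2M,\ |U|\leq\eps N\big)\leq e^{-\eps N}. \]
\end{lemma}

\begin{proof}
Condition on $J$ with $|s|+|J|=k$, and resample the marks $\theta_v(0)$ at all sites with $s(v)=1$. The new instructions are entirely fresh. If the new marks on $U$ all equal $1$, which has conditional probability $q^{|U|}$, then $w$ is still stable for $s+1_J$. By \eqref{eq:early}, the probability in the lemma is therefore at most $q^{-\eps N}\,3Ma_k$. Now apply Lemma~\ref{l.rare}.
\end{proof}

We fix this $\eps$, which does not depend on $\delta$. To turn an undisturbed particle into a free site we will need a vacancy nearby. The next two subsections rule out the possibility that $U$ hides in completely full regions.

\subsection{Stabilizing a full region}

Estimates showing that a full region is hard to stabilize are central to \cite{FG,AFG}. We need one in which only part of the region is awake, and we get it from an exact formula. Encoding particles by commuting variables goes back to \cite{DF,Dhar}. The sum $Z$ below is a pinning partition function of the kind studied in \cite{BV}.

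\begin{lemma}\moniker{Full regions leak}\label{l.full}
Let $\Lambda\subset\T$ have every site within graph distance $r$ of $\T\setminus\Lambda$, and let $W\subset\Lambda$ have $n$ connected components. Place one particle at each site of $\Lambda$, active on $W$ and asleep elsewhere, and stabilize $\Lambda$. The probability $p$ that no particle leaves $\Lambda$ satisfies
\[ p\leq(Cr)^n e^{-c|W|}, \]
where $C\geq1$ and $c>0$ depend only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
Take commuting variables $x_v$ for $v\in\Lambda$, and put $x_v=0$ off $\Lambda$. Let $(Px)_v$ be the average of $x$ over the neighbors of $v$. For $v\in\Lambda$ set
\[ y_v=x_v-(Px)_v,\qquad z_v=x_v+y_v/\lambda. \]
Write $x_K=\prod_{v\in K}x_v$, and similarly $y_K$ and $z_K$. Define a linear functional on homogeneous polynomials of degree $|\Lambda|$ by letting $\langle\prod x_v^{\eta(v)}\rangle$ be the probability that IDLA started from $\eta$ loses no particle from $\Lambda$. A site with two particles can be fired first, so
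\begin{equation}\label{eq:ideal}
\langle x_vy_vf\rangle=0\qquad\text{for every $v\in\Lambda$ and every $f$ of degree } |\Lambda|-2.
\end{equation}

Give a state of ARW a weight, with one factor $x_v$ for each active particle at $v$ and one factor $z_v$ for each sleeping particle at $v$. The identities
\[ x_v=qz_v+(1-q)(Px)_v,\qquad x_v^2=x_v(Px)_v+x_vy_v,\qquad x_vz_v=x_v^2+x_vy_v/\lambda \]
describe the move of a lone particle, a jump from a crowded site, and a waking. By \eqref{eq:ideal}, $\langle\text{weight}\rangle$ is a bounded martingale. It vanishes once a particle has left. So $\langle x_Wz_{\Lambda\setminus W}\rangle=p\,\langle z_\Lambda\rangle$, that is,
\begin{equation}\label{eq:exact}
Z(\Lambda\setminus W)=p\,Z(\Lambda),\qquad Z(Y):=\sum_{K\subset Y}\lambda^{-|K|}m_K,\qquad m_K:=\langle y_Kx_{\Lambda\setminus K}\rangle.
\end{equation}

We have $m_\emptyset=1$. For $v\in\Lambda\setminus K$, consider $h(a)=\langle y_K\,x_{\Lambda\setminus(K\cup\{v\})}\,x_a\rangle$. By \eqref{eq:ideal}, $h$ vanishes off $\Lambda\setminus K$ and is harmonic on $\Lambda\setminus(K\cup\{v\})$. Moreover $h(v)=m_K$ and $(h-Ph)(v)=m_{K\cup\{v\}}$. Hence
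\[ m_{K\cup\{v\}}=m_K/g_K(v), \]
where $g_K(v)$ is the mean number of visits to $v$ by a walk started at $v$ before it leaves $\Lambda\setminus K$. Since $g_K(v)$ decreases in $K$, we get $m_{K\cup K'}\geq m_Km_{K'}>0$ for disjoint $K,K'$. So $Z$ is supermultiplicative on disjoint sets, and \eqref{eq:exact} gives
\[ p\leq1/Z(W)\leq\prod_{i=1}^n1/Z(W_i), \]
where the $W_i$ are the components of $W$.

It remains to bound $Z(W)$ for connected $W$. The cube of a connected graph has a Hamiltonian path \cite{Kar}, so we can list $W$ as $v_1,v_2,\ldots$ with consecutive distances at most $3$. Choose $b$ with $\sum_{j=1}^b\frac1{6d\lambda j}\geq e$, and let $t=\lfloor(|W|-1)/b\rfloor$. Keep in $Z(W)$ only the sets $K=\{v_{i_0},\ldots,v_{i_t}\}$ with $i_0=1$ and $1\leq i_a-i_{a-1}\leq b$. Effective resistance is at most distance, so $g_K(v)\leq2d\dist(v,K\cup(\T\setminus\Lambda))$. Adding the points of $K$ in order, we find
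\[ Z(W)\geq\frac1{2d\lambda r}\Big(\sum_{j=1}^b\frac1{6d\lambda j}\Big)^t\geq\frac{e^{|W|/b}}{2ed\lambda r}.\qedhere \]
\end{proof}

\subsection{Jammed cells}

Set
\[ r=\lceil\delta^{-2}\rceil,\qquad \ell=\lceil(\log r)^2\rceil, \]
and partition $\T$ into boxes with side lengths in $[r,2r)$, called \textbf{cells}. Balls in this subsection are taken in the maximum norm. For $I\subset\T$ and a cell $Q$, call $x\in I\cap Q$ \emph{isolated} if the ball of radius $2\ell$ about $x$ lies in $Q$ and contains no other point of $I$. Say that $Q$ is \textbf{regular} for $I$ if $I\cap Q$ has at most $2\delta|Q|$ points, at least $\delta|Q|/2$ of which are isolated.

The binomial variable $|D\cap Q|$ has mean $\delta|Q|\geq1/\delta$. The mean number of its points that are not isolated is at most $\delta|Q|\,(\delta(4\ell+1)^d+4d\ell/r)$. By the inequalities of Chebyshev and Markov,
\begin{equation}\label{eq:regular}
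\PP(Q\text{ is regular for }D)\to1\quad\text{as }\delta\to0,\text{ uniformly in }Q.
\end{equation}

Call a cell $Q\not\ni o$ \textbf{jammed} if it is regular for $J$, it meets $U$, and $(s+1_J)^w=1$ on $Q$.

\begin{lemma}\moniker{Few cells are jammed}\label{l.jammed}
If $\delta$ is small enough, then for all $s$,
\[ \PP^s\big(\text{the jammed cells cover at least }\eps N/4\text{ sites}\big)\leq e^{-(C_1+1)\delta N}. \]
\end{lemma}

\begin{proof}
We decouple the cells by a union bound over their boundary inputs, as is done for intervals in \cite{JJM}. Let $\partial Q$ be the set of sites of $Q$ with a neighbor outside $Q$, so that $|\partial Q|\leq2d|Q|/r$. For $\beta\in\N^{\partial Q}$, let $w_\beta$ be the least odometer that is stable on $Q$ for $s+1_J+\beta$. It vanishes off $Q$.

If $\beta$ counts the particles that $w$ sends into $Q$ from outside, then $w_\beta=w1_Q$. Indeed, $w1_Q$ is stable on $Q$ for $s+1_J+\beta$, so $w_\beta\leq w1_Q$. Conversely, by \eqref{eq:mono} the odometer $w_\beta+w1_{\T\setminus Q}$ is stable on $\T$ for $s+1_J$, so it is at least $w$.

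So if $Q$ is jammed, the following event $\calB_Q$ occurs: $Q$ is regular for $J$, and for some $\beta$ the odometer $w_\beta$ leaves $Q$ full and vanishes at some $v\in Q$ with $s(v)=1$. Under $\PP^s$ these events are independent, since $\calB_Q$ depends only on $J\cap Q$ and the instructions in $Q$. We claim that for any fixed $\kappa$ and all small $\delta$,
\begin{equation}\label{eq:cell}
\PP^s(\calB_Q)\leq e^{-\kappa\delta|Q|}.
\end{equation}
There are at most $\delta N$ cells, so \eqref{eq:cell} bounds the probability in the lemma by $2^{\delta N}e^{-\kappa\delta\eps N/4}$. Taking $\kappa=4(C_1+2)/\eps$ then finishes the proof. We prove \eqref{eq:cell} by splitting according to the size of $\beta$.

\smallskip\noindent\emph{Large inputs.}
A walk from any site of $Q$ hits any other site of $Q$ before leaving $Q$ with probability at least $cr^{-3d}$. To see this, run it in continuous time, so that its coordinates are independent. At time $Cr^2$, the first term of the sine expansion dominates the transition probability of each killed coordinate, and this term is at least $cr^{-3}$.

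Fix $a\in\partial Q$ and perform IDLA in $Q$ with $r^{6d}$ particles added to $s$ at $a$. At most $|Q|$ of them stop. Continuing these with independent steps gives $r^{6d}$ independent walks. If more than $|Q|$ of the walks visit a site $v$ with $s(v)=1$, then $v$ fires, and so $w_\beta(v)>0$ whenever $\beta(a)\geq r^{6d}$. By the Chernoff bound and a union bound over $a$ and $v$, inputs with $\max\beta\geq r^{6d}$ contribute at most
\[ |Q|^2\exp(-cr^{3d})\leq e^{-|Q|} \]
to $\PP^s(\calB_Q)$.

\smallskip\noindent\emph{Small inputs.}
The number of remaining inputs is $r^{6d|\partial Q|}\leq e^{\delta|Q|}$. Fix one of them. Starting from $s$, perform IDLA in $Q$ with the particles of $J\cap Q$ and then those of $\beta$. Let $W\subset Q$ be the set of visited sites. If a vacancy remains, too few particles are left for $Q$ to end up full. Otherwise we are in the setting of Lemma~\ref{l.full}, and $W$ contains every site of $Q$ with $s=0$. Each component of $W$ contains the start of a walk. So if $Q$ is regular, $W$ has at most $2\delta|Q|+|\partial Q|\leq3\delta|Q|$ components.

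Still assuming that $Q$ is regular and no vacancy remains, we show that
\begin{equation}\label{eq:woken}
|W|\geq\ell\,\delta|Q|/4,
\end{equation}
except on an unlikely event that does not depend on $\beta$. If $s$ has at least $\delta^{1/2}|Q|$ vacancies in $Q$, then \eqref{eq:woken} is immediate for small $\delta$. Otherwise, let $Y$ be the set of sites of $Q$ within distance $\ell$ of these vacancies. Then $|Y|\leq(2\ell+1)^d\delta^{1/2}|Q|\leq\delta^{1/3}|Q|$, and by the Chernoff bound
\[ \PP^s\big(|J\cap Y|\geq\delta|Q|/4\big)\leq(4e\delta^{1/3})^{\delta|Q|/4}. \]
Outside this event, at least $\delta|Q|/4$ isolated points of $J$ lie in $Q\setminus Y$. The balls of radius $\ell$ about them are disjoint, contained in $Q$, and full. So the walk from each of them visits at least $\ell$ sites of its own ball, which gives \eqref{eq:woken}.

Applying Lemma~\ref{l.full} and summing over $\beta$, we conclude that
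\[ \PP^s(\calB_Q)\leq e^{-|Q|}+(4e\delta^{1/3})^{\delta|Q|/4}+\big(e\,(Cr)^3e^{-c\ell/4}\big)^{\delta|Q|}. \]
As $\delta\to0$ we have $\ell/\log r\to\infty$, and \eqref{eq:cell} follows.
\end{proof}

\subsection{From undisturbed particles to free sites}\label{s.surgery}

\begin{proof}[Proof of Proposition~\ref{p.many}]
Fix $\delta<\eps/C_1$ so small that Lemma~\ref{l.jammed} holds and the probability in \eqref{eq:regular} is at least $1-\eps/8$. Condition on $\calH$, and let $R\to\infty$ and then $L\to\infty$. With probability tending to one:
\begin{itemize}
\item $|D|\leq2\delta N$, and the cells that are not regular for $D$ cover at most $\eps N/4$ sites, by the law of large numbers, since $D$ is independent of $\calH$;
\item $|U|>\eps N$, by Lemmas~\ref{l.compare} and~\ref{l.undisturbed};
\item the jammed cells cover at most $\eps N/4$ sites, by Lemmas~\ref{l.compare} and~\ref{l.jammed}.
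\end{itemize}
If a cell $Q$ is contained in $A$, then $J\cap Q=D\cap Q$. So if such a cell meets $U$, it contains $o$, or is not regular for $D$, or is jammed. It follows that at least $\eps N/2-(2r)^d$ sites of $U$ lie in cells that contain a vacancy of $A$.

Let $U^*$ be the set of sites of $U$ at graph distance at most $2dr$ from $\T\setminus A$ and more than $2dr$ from $o$. We have shown that for large $L$,
\begin{equation}\label{eq:ustar}
\liminf_{R\to\infty}\ \EE_k\big[\,|U^*|\ \big|\ \calH\,\big]\geq\eps N/4.
\end{equation}

Fix a site $x$, and suppose that $\calH$ occurs and $x\in U^*$. By a fixed rule, choose a shortest path $x=x_0,x_1,\ldots,x_n=y$ from $x$ to $\T\setminus A$. It avoids $o$, and $1\leq n\leq2dr$. Make the following changes, and mark the resulting objects with primes.
\begin{itemize}
\item Set $\theta_x(u(x))=0$ and $\theta_y(u(y))=1$.
\item For $0\leq i<n$, set $\xi_{x_i}(u(x_i)+1)=x_{i+1}$ and $\theta_{x_i}(u(x_i)+1)=1$.
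\item Put $x$ into $D$, and take $y$ out of $D$.
\end{itemize}

A legal sequence with odometer at most $u$ uses none of the changed arrows, and its legality depends on none of the changed marks. So $u$ can still be reached legally from $\eta$. After that it is legal to fire $x_0,\ldots,x_{n-1}$ in turn, and the result is stable. Hence
\[ u'=u+1_{\{x_0,\ldots,x_{n-1}\}},\qquad A'=(A\setminus\{x\})\cup\{y\}, \]
and $\calH$ still occurs. Since $x\notin J$, we have $J'=J$.

Likewise, $u^-$ can still be reached legally from $\eta-1_J$. At that point $x$ holds one particle and $u^-(x)=u(x)$, because $x\in U$. Its current mark is now $0$, so it must fire. Therefore $(u^-)'(x)\geq u(x)+1=u'(x)$, and equality holds since $(u^-)'\leq u'$. Also $x\in D'$ and $\theta'_x(u'(x))=1$. So $x\in F'\setminus A'$.

For given values of $u$ and of the path, we have overwritten a fixed set of at most $4dr+4$ independent variables by fixed values. Each of these values has probability at least $\min(q,1-q,\frac1{2d},\delta)$. So the image of any event has at least a constant times its probability. For a given path, different values of $u$ have disjoint images, since $u'$ determines $u$. There are at most $(2d+1)^{2dr}$ paths. Hence
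\[ \PP_k(\calH,\ x\in F\setminus A)\geq c\,\PP_k(\calH,\ x\in U^*), \]
with $c$ independent of $x$, $L$ and $R$. Sum over $x$ and use \eqref{eq:ustar}.
\end{proof}

This completes the proofs of Theorems~\ref{t.free} and~\ref{t.var}.

\subsection{Existence of slow densities}\label{s.slow}

\begin{proof}[Proof of Proposition~\ref{p.slow}]
Lemmas~\ref{l.insert} and~\ref{l.full} do not assume that a slow density exists. Lemma~\ref{l.full} with $\Lambda=W=V$ gives $a_N\leq CLe^{-cN}$. By Lemma~\ref{l.insert},
\[ a_{N-j}\leq b_{N-j}\leq b_N\prod_{i=1}^j\frac{2N}{qi}\leq3Ma_N\Big(\frac{2eN}{qj}\Big)^j. \]
This is exponentially small when $j/N$ is at most a small constant. The first claim follows from Lemma~\ref{l.rare}.

For $d=1$, the set $V$ is an interval with a sink at each end. By \cite[Theorem~8.4]{HJJ1}, for each $\zeta>\zeta_c$, the stationary state of the wired chain on an interval of $n$ sites has at least $\zeta n$ particles with probability at most $Ce^{-cn}$, where $c$ and $C$ depend on $\zeta$ and $\lambda$. So $a_{\lfloor\zeta N\rfloor}$ is exponentially small for every $\zeta>\zeta_c$, and Lemma~\ref{l.rare} applies again.
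\end{proof}

\section{Conjectures}\label{s.conj}

Theorem~\ref{t.var} is only a lower bound. We expect it to give the right order.

\begin{conjecture}\moniker{Gaussian fluctuations in the slow phase}
Let $\zeta\in(\zeta_c,1)$, let $A$ be the final set of $\lfloor\zeta N\rfloor$ active particles, and let $B$ be a box with $|B|/N\to\frac12$. Then $(|A\cap B|-\EE|A\cap B|)/\sqrt N$ converges in law to a nondegenerate Gaussian.
\end{conjecture}

Below $\zeta_c$, one step of the wake chain should move particles only a short distance. Fluctuations on large scales would then have to build up over many steps, and our argument, which looks at a single step, does not see them.

\begin{conjecture}\moniker{The subcritical wake chain}
The bound of Theorem~\ref{t.var} holds for the stationary state of the wake chain at every density $\zeta\in(0,\zeta_c)$.
\end{conjecture}

\end{document}
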